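\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\kn}{\mathbin{\barwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Rm}{\operatorname{Rm}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Smooth conformal embeddability]
      {Smooth conformal embeddability\\ in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A metric $g$ on a manifold $M$ is \emph{locally conformally embeddable}
in $\bbR^N$ if $M$ is covered by open sets that have embeddings $f$ into
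$\bbR^N$ with
$$
df\cdot df = e^{2\varphi}g
$$
for some function $\varphi$. For real-analytic metrics in dimension $n$,
Jacobowitz and Moore proved that $N=\frac12n(n{+}1)-1$ suffices.
I prove the same for all smooth metrics when $n=3$ or $4$, so that
$N=5$ or $9$. These dimensions are the least possible. The result
holds in every signature and for every smooth target of compatible
signature.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $(M^n,g)$ and $(\hat M^N,\hat g)$ be pseudo-Riemannian manifolds.
A map $f:M\to\hat M$ is \emph{conformal} if%
\footnote{`Smooth' always means $C^\infty$. Repeated upper and lower
indices are summed.}
\begin{equation}\label{eq: conformal}
f^*\hat g = e^{2\varphi}g
\end{equation}
for some function $\varphi$ on $M$. Such a map is an immersion, and hence
an embedding near each point. For one to exist, $\hat g$ must have at
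least as many positive directions and at least as many negative
directions as~$g$. I will then call the signatures \emph{compatible}.

The system \eqref{eq: conformal} has $\frac12n(n{+}1)$ equations and
$N+1$ unknowns, so it is determined when
\begin{equation}\label{eq: N}
N=\tfrac12n(n{+}1)-1.
\end{equation}
In 1973, Jacobowitz and Moore~\cite{JM} proved that every real-analytic
Riemannian metric is locally conformally embeddable in the Euclidean
space of this dimension. Their theorem is the conformal counterpart of
the Janet--Cartan theorem on isometric embeddings in dimension
$\frac12n(n{+}1)$. For $n=2$, it asserts the existence of isothermal
coordinates, and analyticity is well known to be unnecessary.

Whether analyticity can be dropped in such theorems is a delicate matter.
The Janet--Cartan theorem is false for smooth surfaces~\cite{OpenAI}.
For smooth $3$-manifolds, it holds near points where the curvature tensor
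is nonzero, by work of Bryant, Griffiths, and Yang~\cite{BGY}, Nakamura
and Maeda~\cite{NM}, and Goodman and Yang~\cite{GY}; as far as I know,
the general case is open. Long~\cite{Long} has recently proved it for all
smooth Riemannian $4$-manifolds. Smooth isometric and conformal embeddings
in the optimal dimension are treated for $n\ge5$ in a preprint of
W.~Yang and Y.~Wang~\cite{YW}.%
\footnote{I know \cite{YW} only through the account of it in \cite{Long}.
Nothing below depends on its results.}

This leaves the smooth conformal problem in dimensions $3$ and $4$.
Applying the isometric theorems to a suitable metric in the conformal
class gives embeddings in $\bbR^6$ and $\bbR^{10}$, each one dimension
more than \eqref{eq: N}. The main result of this article,
Theorem~\ref{thm: main}, is that \emph{every smooth Riemannian
$3$-manifold is locally conformally embeddable in $\bbR^5$, and every
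smooth Riemannian $4$-manifold in $\bbR^9$}. There is no hypothesis on
the curvature. The proof applies equally to indefinite metrics and to
arbitrary smooth targets of compatible signature.

The type of the system \eqref{eq: conformal} depends on the second
fundamental form of~$f$, which is constrained at a point only by the
conformal Gauss equation. Theorem~\ref{thm: regular} shows that, for
$n=3$ or $4$ and for every value of the curvature, this equation has a
solution whose real characteristic variety is nonsingular. The linearized
system is then of real principal type. Theorem~\ref{thm: linear} provides
it with a tame right inverse, and the Nash--Moser theorem does the rest.

This general plan is due to Bryant, Griffiths, and Yang~\cite{BGY}.
That favorable characteristics can be arranged for \emph{every} value of
the curvature was shown by Bryant~\cite{Bryant} for Hessian
representations of surface metrics, and by Long~\cite{Long} for isometric
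embeddings of $4$-manifolds. The rescaling in \S\ref{ssec: rescaling} is
adapted from~\cite{Long}. Tame solvability for real principal type is due
to Nakamura and Maeda~\cite{NM} and to Goodman and Yang~\cite{GY}.
I include a direct proof of the version that is needed, using H\"ormander's
positive commutator method~\cite{Hormander71} and the standard device of
an absorbing term.

\section{The conformal Gauss equation}\label{sec: gauss}

From now on, $g$ and $\hat g$ are smooth, their signatures are compatible,
$N$ is given by \eqref{eq: N}, and $c=N-n$. Let $U_t\subset\bbR^n$ be the
open ball of radius $t$ about the origin.

Let $\cS$ be the space of symmetric bilinear forms on $\bbR^n$, and let
$\cR$ be the space of algebraic curvature tensors, which has dimension
$\frac1{12}n^2(n^2-1)$. The Kulkarni--Nomizu product $\cS\times\cS\to\cR$
is the symmetric pairing
$$
(h\kn h')_{ijkl}=h_{ik}h'_{jl}+h_{jl}h'_{ik}-h_{il}h'_{jk}-h_{jk}h'_{il}.
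$$
For a covector field $X$ and an $\cS$-valued function $h$ on $\bbR^n$, put
\begin{align*}
(\cD X)_{ij}&=\p_iX_j+\p_jX_i,\\
\Rm(h)_{ijkl}&=\tfrac12\bigl(\p_j\p_kh_{il}+\p_i\p_lh_{jk}
                 -\p_i\p_kh_{jl}-\p_j\p_lh_{ik}\bigr).
\end{align*}
If $h$ is homogeneous quadratic and $\Rm(h)=0$, then $h=\cD X$ for a
homogeneous cubic $X$. Indeed, let
$\Gamma_{ijk}=\frac12(\p_ih_{jk}+\p_jh_{ik}-\p_kh_{ij})$. The hypothesis
makes $\p_l\Gamma_{ijk}$ symmetric in $l,i,j$, so
$\Gamma_{ijk}=\p_i\p_jX_k$ for a homogeneous cubic $X$. The first
derivatives of $h-\cD X$ then vanish.

\subsection{A rescaling}\label{ssec: rescaling}
Fix a point of $M$ and a point of $\hat M$. Choose normal coordinates
$x\in\bbR^n$ and $z=(z',z'')\in\bbR^n\times\bbR^c$ centered at them.
Write $g_0=g(0)$. By compatibility, the coordinates can be chosen so that
$$
\hat g(0)=g_0\oplus\la\ ,\ \ra,\qquad
\la b,b\ra=\sum_{\mu=1}^c\epsilon_\mu(b^\mu)^2,\qquad \epsilon_\mu=\pm1.
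$$
Let $g_2(x)$ be the quadratic Taylor term of $g$, and let $\hat g_2(x)$ be
that of the $z'z'$-block of $\hat g(x,0)$. Put $R=\Rm(g_2-\hat g_2)\in\cR$.

To a function $w=(a,b,\lambda)$ of $y\in\overline{U_2}$, with values in
$\bbR^n\times\bbR^c\times\bbR$, and a small number $r>0$, associate
\begin{equation}\label{eq: ansatz}
\begin{aligned}
f(x)&=\bigl(x+r^3a(x/r),\ r^2b(x/r)\bigr),\\
\Phi_r(w)_{ij}(y)&=r^{-2}\bigl[(f^*\hat g)_{ij}(ry)
      -\bigl(1+r^2\lambda(y)\bigr)g_{ij}(ry)\bigr].
\end{aligned}
\end{equation}
At $x=ry$, one has $f=r(y+r^2a,\,rb)$, and $f_j=\p f/\p x^j$ equals
$(e_j+r^2\p_ja,\,r\p_jb)$. The bracket in \eqref{eq: ansatz} is therefore a
smooth function of $(r,y,w,\p w)$ that vanishes to second order at $r=0$.
Hence $\Phi_r$ extends smoothly to $r=0$, where
\begin{equation}\label{eq: Phi0}
\Phi_0(w)_{ij}=(\cD a)_{ij}+\la\p_ib,\p_jb\ra
   -\lambda\,(g_0)_{ij}+(\hat g_2-g_2)_{ij}.
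\end{equation}
Here the index of $a$ is lowered with $g_0$.

Suppose that $b^\mu=\frac12B^\mu(y,y)$ and $\lambda=\ell(y,y)$, with
$B^\mu,\ell\in\cS$. Direct differentiation gives
$\Rm(\la\p b,\p b\ra)=\frac12\sum\epsilon_\mu B^\mu\kn B^\mu$ and
$\Rm(\lambda g_0)=-g_0\kn\ell$. Thus, whenever $(B,\ell)$ satisfies the
\emph{conformal Gauss equation}
\begin{equation}\label{eq: Gauss}
\tfrac12\sum_{\mu=1}^c\epsilon_\mu\,B^\mu\kn B^\mu+g_0\kn\ell=R,
\end{equation}
there is a cubic $a$ such that the polynomial $w_0=(a,b,\lambda)$ satisfies
$\Phi_0(w_0)=0$.

\subsection{The linearization}\label{ssec: linearization}
For a variation $\dot w=(\dot a,\dot b,\dot\lambda)$, define a covector
$X=T\dot w$ by $X_j=\hat g_{f}\bigl((\dot a,r^{-1}\dot b),f_j\bigr)$.
The $z'z''$-block of $\hat g$ is $O(r^2)$ along~$f$. Hence the matrix $T$
is smooth in $(r,y,w,\p w)$ up to $r=0$, where
$$
X_j=\dot a_j+\la\p_jb,\dot b\ra.
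$$
The terms of $\Phi_r'(w)\dot w$ that contain derivatives of $\dot w$ agree
with those of $\cD X$. Consequently,
\begin{equation}\label{eq: linearization}
\Phi_r'(w)\dot w=\cD(T\dot w)+E\dot w,
\end{equation}
where the matrix $E$ is a smooth function of $(r,y,w,\p w,\p^2w)$.
At $(r,w)=(0,w_0)$, formula \eqref{eq: Phi0} gives
\begin{equation}\label{eq: E0}
E\dot w=-2\sum_\mu\epsilon_\mu\dot b^\mu B^\mu-\dot\lambda\,g_0.
\end{equation}

Assume that $g_0,B^1,\dots,B^c$ are linearly independent. Their span $K$
then has codimension $n$ in $\cS$. Choose a linear projection $\pi:\cS\to K$
and symmetric matrices $Q_1,\dots,Q_n$ such that $K$ is the kernel of the map
$$
Q:\cS\to\bbR^n,\qquad Qh=(Q_\alpha^{ij}h_{ij})_{\alpha=1}^n.
$$
By \eqref{eq: E0}, the map $(T,\pi E):\bbR^{N+1}\to\bbR^n\oplus K$ is
invertible on $\overline{U_2}$ when $(r,w)=(0,w_0)$. It remains so when
$r$ is small and $w$ is $C^2$-close to $w_0$. Denote its inverse by $I$.

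Apply $\pi$ and $Q$ to \eqref{eq: linearization}. One finds that
$\Phi_r'(w)\dot w=H$ is solved by
\begin{equation}\label{eq: recover}
\dot w=I\bigl(X,\ \pi(H-\cD X)\bigr),
\end{equation}
provided that $X$ satisfies the first-order $n\times n$ system
\begin{equation}\label{eq: reduced}
LX:=Q\bigl(\cD X+EI(X,-\pi\cD X)\bigr)=Q\bigl(H-EI(0,\pi H)\bigr).
\end{equation}
At $(r,w)=(0,w_0)$, one has $QE=0$, so $L$ reduces to the constant
coefficient operator $L_0=Q\cD$.

\section{The characteristic variety}\label{sec: char}

The determinant of the symbol of $L_0$ is a nonzero constant multiple of
$$
p_K(\xi)=\det\bigl(Q_\alpha^{ij}\xi_i\bigr)_{\alpha,j}.
$$
Up to a nonzero factor, this form of degree $n$ depends only on $K$. Say
that a subspace $K\subset\cS$ of codimension $n$ is \emph{regular} if
$\nabla p_K(\xi)\ne0$ for all real $\xi\ne0$. By Euler's identity, this is a
condition only at the real zeros of~$p_K$. A solution of \eqref{eq: Gauss}
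is \emph{regular} if $g_0,B^1,\dots,B^c$ form a basis of a regular subspace.

\subsection{Generic subspaces}
The first lemma is a form of a fact from~\cite{BGY}; see also~\cite{HK}.

\begin{lemma}\label{lem: dense}
For $n=3$ or $4$, the regular subspaces are dense among the subspaces of
codimension $n$ in $\cS$.
\end{lemma}

\begin{proof}
It is enough to show that the tuples $(Q_1,\dots,Q_n)$ for which
$p(\xi)=\det(Q_\alpha^{ij}\xi_i)$ has a real critical point $\xi\ne0$
form a null set. At such a point, the matrix $(Q_\alpha^{ij}\xi_i)$ is
singular. There are three cases.

(i) Its kernel contains a $2$-plane $\Pi$. For fixed $([\xi],\Pi)$, the
equations $Q_\alpha(\xi,\Pi)=0$ are $2n$ independent linear conditions on
the tuple. The pair $([\xi],\Pi)$ depends on $3n-5<2n$ parameters.

(ii) Its kernel is spanned by $\xi$. The equations $Q_\alpha(\xi,\xi)=0$
are $n$ independent conditions, while $[\xi]$ depends on $n-1$ parameters.

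(iii) Its kernel is spanned by a covector $\zeta$ that is independent of
$\xi$. Let $(t^\alpha)$ span the left kernel and put
$Q_t=t^\alpha Q_\alpha$. Then $Q_t(\xi,\cdot)=0$, and the differential of
$p$ at $\xi$ is a nonzero multiple of $Q_t(\zeta,\cdot)$. Thus both $\xi$
and $\zeta$ lie in the kernel of $Q_t$, which imposes $2n-1$ conditions.
The equations $Q_\alpha(\xi,\zeta)=0$ impose $n-1$ more. This makes $3n-2$
conditions, while $([\xi],[\zeta],[t])$ depends on $3n-3$ parameters.

In each case, the tuples lie in the image of a manifold of lower dimension
under a smooth map, and such an image is a null set.
\end{proof}

\subsection{A transversality lemma}
When $n=4$, the Gauss equation imposes ten conditions on $B$, and one
needs a solution that survives a perturbation of $K$. I will build it from
forms of rank one. These are the classical source of flat solutions of the
Gauss equation, and, according to~\cite{Long}, they are also used for
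that purpose in~\cite{YW}.

Let $\omega^1,\dots,\omega^4$ be the standard basis of covectors on
$\bbR^4$, and put
$$
\omega^5=\omega^1+\omega^2+\omega^3+\omega^4,\qquad
\beta_*^\mu=\omega^\mu\otimes\omega^\mu\quad(1\le\mu\le5).
$$
Note that $\beta_*^\mu\kn\beta_*^\mu=0$. For $\gamma\in\cS$ and
$\beta=(\beta^1,\dots,\beta^5)\in\cS^5$, define a linear map between
spaces of dimension $20$ by
$$
\Theta_{\gamma,\beta}:\bbR^{10}\oplus\cS\to\cR,\qquad
\Theta_{\gamma,\beta}(s,h)
=\sum_{\mu<\nu}s_{\mu\nu}\,\beta^\mu\kn\beta^\nu+\gamma\kn h.
$$

\begin{lemma}\label{lem: transverse}
The map $\Theta_{\gamma,\beta_*}$ is invertible for a dense set of
$\gamma\in\cS$.
\end{lemma}

\begin{proof}
Its determinant is a polynomial in $\gamma$, so one example suffices. Take
$$
\gamma=\begin{pmatrix}1&1&-1&0\\1&1&0&-1\\-1&0&1&1\\0&-1&1&1\end{pmatrix},
$$
and suppose that $\Theta_{\gamma,\beta_*}(s,h)=0$. Put
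$A=\sum_{\mu<\nu}s_{\mu\nu}\beta_*^\mu\kn\beta_*^\nu$. Since
$$
(\beta_*^\mu\kn\beta_*^\nu)_{ijkl}
=(\omega^\mu_i\omega^\nu_j-\omega^\mu_j\omega^\nu_i)
 (\omega^\mu_k\omega^\nu_l-\omega^\mu_l\omega^\nu_k),
$$
one has, for distinct $i,j,k,l$ and with $s_{ji}=s_{ij}$,
\begin{equation}\label{eq: A}
A_{ijkl}=0,\qquad A_{ijik}=s_{i5},\qquad A_{ijij}=s_{ij}+s_{i5}+s_{j5}.
\end{equation}
As $\gamma\kn h=-A$, the form $h$ has the following two properties.
\begin{enumerate}
\item[(a)] The number $\gamma_{ij}h_{kl}+\gamma_{kl}h_{ij}$ is the same for
the three partitions of $\{1,2,3,4\}$ into pairs $\{i,j\}$, $\{k,l\}$.
\item[(b)] For each $i$, the number
$$
e_i(j,k)=\gamma_{ii}h_{jk}+\gamma_{jk}h_{ii}
         -\gamma_{ij}h_{ik}-\gamma_{ik}h_{ij}
$$
is the same for the three pairs $\{j,k\}$ that do not contain $i$.
\end{enumerate}
The Klein four-group of permutations of the indices preserves $\gamma$, and
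hence the space of forms satisfying (a) and (b). To show that this space is
zero, it therefore suffices to consider forms $h$ that transform by one of
the four characters of the group.

For the trivial character, all $h_{ii}$ equal some $u$, and
$h_{12}=h_{34}$, $h_{13}=h_{24}$, and $h_{14}=h_{23}=v$.
Condition (a) gives $h_{12}=h_{13}=0$.

For the nontrivial character that equals $1$ on $(1j)(kl)$, one has
$$
h_{11}=h_{jj}=-h_{kk}=-h_{ll}=u,\qquad h_{1j}=-h_{kl}=v,
$$
and the other entries vanish. The numbers in (b) for $i=1$ are then as
follows.
$$
\begin{array}{c|ccc}
\text{character}&e_1(2,3)&e_1(2,4)&e_1(3,4)\\ \hline
\text{trivial}&v&-u-v&u+v\\
j=2&v&-u&u-v\\
j=3&-v&-u-v&u\\
j=4&-v&-u-v&u+v
\end{array}
$$
In each row, equality of the three entries forces $u=v=0$. Hence $h=0$,
and \eqref{eq: A} then gives $s=0$.
\end{proof}

\subsection{Regular solutions}

\begin{theorem}\label{thm: regular}
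Let $n=3$ or $4$. For every nondegenerate $g_0\in\cS$, all signs
$\epsilon_1,\dots,\epsilon_c$, and every $R\in\cR$, the conformal Gauss
equation \eqref{eq: Gauss} has a regular solution.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: dense}, the bases $(\gamma,\beta^1,\dots,\beta^c)$ of
regular subspaces are dense in $\cS^{c+1}$. Regularity and the product
$\kn$ are invariant under $\mathrm{GL}(n,\bbR)$. Since $R$ is arbitrary,
one may therefore replace $g_0$ by any one form of the same signature.

When $n=3$, choose such a basis in which $\gamma$ has the signature of
$g_0$, and take $g_0=\gamma$ and $B=\beta$. In this dimension, the map
$\ell\mapsto g_0\kn\ell$ is an isomorphism from $\cS$ to $\cR$, so
\eqref{eq: Gauss} can be solved for $\ell$.

When $n=4$, one has $c=5$. By Lemma~\ref{lem: transverse}, there is a
$\gamma_*$ with the signature of $g_0$ for which
$\Theta_{\gamma_*,\beta_*}$ is invertible. For $(\gamma,\beta)$ near
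$(\gamma_*,\beta_*)$, put
$$
(s,h)=\Theta_{\gamma,\beta}^{-1}
\Bigl(-\tfrac12\sum_\mu\epsilon_\mu\,\beta^\mu\kn\beta^\mu\Bigr).
$$
Regard $s$ as a symmetric matrix with zero diagonal, and let
$\Gamma=\operatorname{diag}(\epsilon)+s$. Then
$$
\tfrac12\,\Gamma_{\mu\nu}\,\beta^\mu\kn\beta^\nu+\gamma\kn h=0.
$$
Because $\beta_*^\mu\kn\beta_*^\mu=0$, the matrix $s$ tends to zero as
$(\gamma,\beta)\to(\gamma_*,\beta_*)$. Fix a basis $(\gamma,\beta)$ of a
regular subspace so close to $(\gamma_*,\beta_*)$ that $\gamma$ and
$\Gamma$ are nondegenerate, with the signatures of $g_0$ and
$\operatorname{diag}(\epsilon)$. Take $g_0=\gamma$.

Given $R$, let $(s',h')=\Theta_{\gamma,\beta}^{-1}(R)$. For large $t>0$,
the matrix $t\Gamma+s'$ has the signature of $\Gamma$. It can thus be
written as $C^{\mathsf T}\operatorname{diag}(\epsilon)\,C$ with $C$
invertible. Now $B^\mu=C^\mu_\nu\beta^\nu$ and $\ell=th+h'$ satisfy
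\eqref{eq: Gauss}, and $(g_0,B)$ spans the same regular subspace as
$(\gamma,\beta)$.
\end{proof}

\begin{remark}[A hyperbolic choice]
For $n=3$ and $g_0>0$, one can be explicit. Let $Q_1,Q_2,Q_3$ be the
matrices of $\xi_2\xi_3+\frac14\xi_1^2$ and its cyclic permutations. Then
$K$ contains the positive definite form with diagonal entries $1$ and
off-diagonal entries $-\frac14$, and $p_K$ is a multiple of
$$
\xi_1^3+\xi_2^3+\xi_3^3-\tfrac{17}{4}\,\xi_1\xi_2\xi_3.
$$
This cubic is negative at $(1,1,1)$ and positive at the nonzero boundary
points of the positive octant. Every projective line through $[1,1,1]$
therefore contains three distinct real zeros, so $L_0$ is strictly
hyperbolic.
\end{remark}

\begin{remark}[The isometric problem]
The analogue of Theorem~\ref{thm: regular} fails for isometric embeddings of
Riemannian $3$-manifolds in $\bbR^6$ at a zero of the curvature. By
Cartan's theorem on exteriorly orthogonal quadratic forms, the span of
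three independent forms with $\sum B^\mu\kn B^\mu=0$ contains some
$\xi\otimes\xi\ne0$. This $\xi$ is a singular point of the characteristic
cubic. The present method does not settle that problem.
\end{remark}

\section{A tame right inverse}\label{sec: linear}

Write $\|\cdot\|_s$ for the norm of $H^s(\bbR^n)$ and $(\ ,\ )$ for the $L^2$
inner product, and put $\|\cdot\|=\|\cdot\|_0$ and $H^\infty=\bigcap_sH^s$.
For a differential operator $L$, let $|L|_j$ be the $C^j(\bbR^n)$ norm of
its coefficients.

\begin{theorem}\label{thm: linear}
Let $L_0=L_0^j\p_j$ be a real $n\times n$ operator with constant
coefficients, and suppose that $p_0(\xi)=\det(L_0^j\xi_j)$ has no real
critical point $\xi\ne0$. There are an integer $k$ and positive constants
$\eta,C_0,C_1,\dots$ with the following property. Let $L$ be a real smooth
first-order operator that equals $L_0$ outside $U_2$ and satisfies
$|L-L_0|_k<\eta$. Then there is a real linear map $R_L:H^\infty\to H^\infty$
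such that $LR_Lu=u$ on $U_1$ and
\begin{equation}\label{eq: tame}
\|R_Lu\|_s\le C_s\bigl(\|u\|_s+|L|_{s+2}\,\|u\|\bigr),
\qquad s=0,1,2,\dots.
\end{equation}
\end{theorem}

The proof occupies this section. It uses the calculus of pseudodifferential
operators with symbols in the classes $S^m_{1,0}$ on $\bbR^n$
\cite[\S18.1]{Hormander3}. This includes the sharp G\aa rding inequality,
in the following form: if a scalar symbol $b\in S^0_{1,0}$ is nonnegative
for large $|\xi|$, then $\Re(b(y,D)v,v)\ge-C\|v\|_{-1/2}^2$.

Each constant in the calculus depends on finitely many symbol seminorms.
The integer $k$ is chosen once, large enough that $|L|_k$ controls all the
seminorms that arise in this way. All constants below are uniform in $L$.

\subsection{An operator with absorption}
Put $D=-i\p$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$, and $\Lambda=\la D\ra$.
Write $L=L^j\p_j+L^0$. Let $L^\sharp$ be the operator of order $n-1$ obtained
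from the adjugate matrix of $L^j\xi_j$ by replacing $\xi$ with $\p$. Then
$$
P:=(-i)^nLL^\sharp=p(y,D)\,\mathrm{Id}+(\text{terms of order }n-1),
$$
where $p=\det(L^j\xi_j)$ is real. With $P_0=p_0(D)\,\mathrm{Id}$, one has
$|P-P_0|_j\le C_j|L-L_0|_{j+1}$ for every $j$.

Let $q=p\,\la\xi\ra^{1-n}$ and $q_0=p_0\la\xi\ra^{1-n}$. These are real
symbols of order $1$. If $S$ is the self-adjoint part of $q(y,D)$, then
$$
iP\Lambda^{1-n}=iS+Z_0,
$$
where $Z_0$ has order $0$ and $L^2$ norm $O(\eta)$.

Choose a smooth real function $\rho(y)$ that vanishes on $U_1$ and equals
$1$ outside~$U_2$. Choose a real $\chi\in C_c^\infty(\bbR^n)$ that equals $1$
on $U_3$. For $\tau\ge1$ and $0\le\delta\le1$, define formally self-adjoint
scalar operators
$$
A_1=\rho\Lambda^{1/2}\rho,\qquad A_2=\tau^{1/2}\chi(D/\tau),\qquad
A_3=\delta^{1/2}\Lambda,
$$
and put
$$
\cP_\delta=iS+Z_0+A_1^2+A_2^2+A_3^2.
$$
The term $A_1^2$ absorbs what leaves $U_2$, and it has no effect on the
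equation in~$U_1$. The term $A_2^2$ controls low frequencies, and $A_3^2$ is
an elliptic regularization. These last two will be removed at the end.

\subsection{A weighted estimate}
The homogeneous function $p_0(\xi)|\xi|^{1-n}$ has no critical point
$\xi\ne0$. At its zeros this is the hypothesis, and elsewhere it follows
from Euler's identity. Hence $|\nabla q_0|$ has a positive lower bound for
large $|\xi|$. Define a symbol of order $0$ by
$$
G(y,\xi)=G_0-\chi(y)\,y\cdot\nabla q_0(\xi),
$$
with the constant $G_0$ chosen so that $G\ge0$. Let
$H_q=\p_\xi q\cdot\p_y-\p_yq\cdot\p_\xi$. On $U_3$, one has
$-H_{q_0}G=|\nabla q_0|^2$. There are therefore $\kappa>0$ and $t_0$ such
that, for all sufficiently small $\eta$,
\begin{equation}\label{eq: escape}
-H_qG\ge8\kappa\qquad\text{when $y\in U_3$ and $|\xi|\ge t_0$.}
\end{equation}
Decrease $\eta$ so that the $L^2$ norm of $Z_0$ is at most $\kappa$.

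For $\theta\ge1$, let $F_\theta$ be the operator with symbol $e^{\theta G/2}$,
and put $W_\theta=1+F_\theta^*F_\theta$. Then $W_\theta\ge1$, and $W_\theta$
is elliptic of order $0$, with scalar principal symbol $m=1+e^{\theta G}$.

\begin{lemma}\label{lem: estimate}
Let $Z$ be a square matrix of operators of order $0$, of any size, with
$L^2$ norm at most $\kappa\theta$. Then, for all $v\in H^\infty$,
\begin{multline}\label{eq: estimate}
\Re\bigl((iS+Z+A_1^2+A_2^2+A_3^2)v,\ W_\theta v\bigr)\\
\ge\kappa\|v\|^2+\|A_2v\|^2+\delta\|v\|_1^2
   -C\|v\|_{-1/2}^2-C\delta\|v\|^2.
\end{multline}
The constant $C$ depends on $\theta$, on the size of $Z$, and on a fixed
finite number of its symbol seminorms. It does not depend on $\tau$ or
$\delta$.
\end{lemma}

\begin{proof}
Write $W=W_\theta$ and $F=F_\theta$. One has
$\Re(iSv,Wv)=\frac12(i[W,S]v,v)$, and $\frac i2[W,S]$ has principal symbol
$$
-\tfrac12H_qm=-\tfrac12\theta\,e^{\theta G}H_qG.
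$$
Since $e^{\theta G}\ge m/2$, this is at least $2\kappa\theta m$ in the region
\eqref{eq: escape}. Outside $U_3$, it is bounded and $\rho=1$. Thus, for
some $C'$, the symbol $-\frac12H_qm+C'\rho^4-2\kappa\theta m$ is nonnegative
when $|\xi|\ge t_0$. The sharp G\aa rding inequality gives
\begin{equation}\label{eq: e1}
\Re(iSv,Wv)\ge2\kappa\theta\,(Wv,v)-C'\|\rho^2v\|^2-C\|v\|_{-1/2}^2.
\end{equation}

Next, $(Zv,Wv)=(Zv,v)+(ZFv,Fv)+(F^*[F,Z]v,v)$. Because $F$ is scalar,
$[F,Z]$ has order $-1$. Hence
\begin{equation}\label{eq: e2}
|(Zv,Wv)|\le\kappa\theta\,(Wv,v)+C\|v\|_{-1/2}^2.
\end{equation}

Finally, the identity $A^2W+WA^2=2AWA+[A,[A,W]]$ and the bound $W\ge1$ give
\begin{equation}\label{eq: e3}
\Re(A_j^2v,Wv)\ge\|A_jv\|^2+\tfrac12\bigl([A_j,[A_j,W]]v,v\bigr).
\end{equation}
For $j=1$, the double commutator has order $-1$. For $j=2$, it is unchanged
when $A_2$ is replaced by $A_2-\tau^{1/2}$. The symbol of the latter
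vanishes for $|\xi|\le\tau$ and is bounded in $S^{1/2}_{1,0}$ uniformly in
$\tau$, so this double commutator has order $-1$ uniformly in $\tau$. For
$j=3$, it is $\delta$ times a fixed operator of order~$0$.

Since $A_1-\Lambda^{1/2}\rho^2$ has order $-\frac12$, interpolation gives
$$
C'\|\rho^2v\|^2\le\tfrac12\|\rho^2v\|_{1/2}^2+C\|v\|_{-1/2}^2
\le\|A_1v\|^2+C\|v\|_{-1/2}^2.
$$
Combining this with \eqref{eq: e1}, \eqref{eq: e2}, and \eqref{eq: e3}
proves \eqref{eq: estimate}.
\end{proof}

\subsection{Inversion}

\begin{lemma}\label{lem: inverse}
For a suitable fixed $\tau$, the operator $\cP_0$ is a bijection of
$H^\infty$, and, for all integers $s\ge0$,
\begin{equation}\label{eq: inverse}
\|\cP_0^{-1}u\|_s\le C_s\bigl(\|u\|_s+|P|_{s+1}\|u\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem: estimate} with $\theta=1$ and $Z=Z_0$. Splitting
frequencies at $|\xi|=\tau$ gives
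$\|v\|_{-1/2}^2\le\tau^{-1}(\|A_2v\|^2+\|v\|^2)$. One can therefore fix
$\tau$ so large that, for all small $\delta\ge0$,
\begin{equation}\label{eq: coercive}
\Re(\cP_\delta v,W_1v)\ge\tfrac12\kappa\|v\|^2+\delta\|v\|_1^2.
\end{equation}
In particular, $\cP_0$ is injective on $H^\infty$.

Let $u\in H^\infty$, and let $\delta>0$ be small. By \eqref{eq: coercive}
and the Lax--Milgram lemma, there is a $v\in H^1$ with
$W_1(\cP_\delta v-u)=0$ in $H^{-1}$. As $W_1$ is elliptic and positive, it is
injective on $H^{-1}$, so $\cP_\delta v=u$. The equation
$\delta\Lambda^2v=u-\cP_0v$ now shows that $v\in H^\infty$, and
\eqref{eq: coercive} gives
\begin{equation}\label{eq: base}
\|v\|\le C\|u\|.
\end{equation}

Fix $s\ge1$, and let $\bv=(\p^\alpha v)_{|\alpha|=s}$. Let $\cP_{(\beta)}$
be the operator whose symbol is $\p_y^\beta$ of the symbol of $\cP_0$. The
Leibniz rule reads
$$
\p^\alpha u=\cP_\delta\,\p^\alpha v
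+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\cP_{(\beta)}\,\p^{\alpha-\beta}v.
$$
In the terms with $|\beta|=1$, insert
$1=\Lambda^{-2}-\sum_l(\Lambda^{-2}\p_l)\p_l$ to the right of
$\cP_{(\beta)}$. These terms then take the form $Z_s\bv$ plus a remainder of
norm at most $C_s\|v\|_{s-1}$. Here $Z_s$ is a matrix of operators of order
$0$. It involves only one derivative of the symbol of $\cP_0$, so its $L^2$
norm, and the seminorms needed in Lemma~\ref{lem: estimate}, are bounded in
terms of $s$ alone.

A term with $|\beta|=j\ge2$ has norm at most
$$
C_s(1+|P|_j)\|v\|_{s+1-j}\le C_s\bigl(\|v\|_{s-1}+|P|_{s+1}\|v\|\bigr).
$$
To obtain the inequality, interpolate $|P|_j$ between the bounded quantity
$|P|_2$ and $|P|_{s+1}$, and interpolate $\|v\|_{s+1-j}$ between
$\|v\|_{s-1}$ and $\|v\|$. Altogether,
$$
\|(\cP_\delta+Z_s)\bv\|\le C_s\bigl(\|u\|_s+\|v\|_{s-1}+|P|_{s+1}\|v\|\bigr).
$$

Now apply Lemma~\ref{lem: estimate} to $\bv$, with $Z=Z_0+Z_s$ and with
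$\theta$ large in terms of~$s$. Only the weight changes with $s$; the
numbers $\eta$ and $\tau$ stay fixed. For $\delta$ small in terms of $s$,
the last term of \eqref{eq: estimate} can be absorbed, and one obtains
$$
\|\bv\|\le C_s\bigl(\|u\|_s+\|v\|_{s-1/2}+|P|_{s+1}\|v\|\bigr).
$$
Interpolate $\|v\|_{s-1/2}$ between $\|v\|_s$ and $\|v\|$, and use
\eqref{eq: base}. This bounds $\|v\|_s$ by the right side of
\eqref{eq: inverse}, uniformly as $\delta\to0$. Any weak $L^2$ limit of
these solutions therefore lies in $H^\infty$, solves $\cP_0v=u$, and
satisfies \eqref{eq: inverse} for every~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: linear}]
It remains to remove $A_2^2$. By the Malgrange--Ehrenpreis theorem, $p_0(D)$
has a fundamental solution $e$. Put
$$
\Psi v=\chi\cdot\bigl(e*(\chi A_2^2v)\bigr),
$$
where $\chi$ now acts by multiplication. Then $P_0\Psi v=A_2^2v$ on $U_1$.
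Since $A_2$ is smoothing and $e$ has finite order on compact sets, $\Psi$ is
bounded from $L^2$ to every $H^s$.

On $U_1$, one has $\cP_0v=iP\Lambda^{1-n}v+A_2^2v$. Hence, on $U_1$,
$$
P(i\Lambda^{1-n}+\Psi)\cP_0^{-1}u=u+Ju,\qquad J=(P-P_0)\Psi\cP_0^{-1}.
$$
Moreover, $\|Ju\|_s\le C_s|P-P_0|_s\|u\|$. Decrease $\eta$ once more, so
that $\|Ju\|\le\frac12\|u\|$. Then $J$ extends to $L^2$, and $1+J$ is
invertible there. The identity $(1+J)^{-1}=1-J(1+J)^{-1}$ gives
$$
\|(1+J)^{-1}u\|_s\le\|u\|_s+C_s|P-P_0|_s\|u\|.
$$
Thus $Y=(i\Lambda^{1-n}+\Psi)\cP_0^{-1}(1+J)^{-1}u$ satisfies $PY=u$ on $U_1$,
with
$$
\|Y\|_{s+n-1}\le C_s\bigl(\|u\|_s+|L|_{s+2}\|u\|\bigr).
$$
For real $u$, put $R_Lu=\Re\bigl((-i)^nL^\sharp Y\bigr)$. Since $L$ is real,
$LR_Lu=u$ on $U_1$. The product estimate
$\|L^\sharp Y\|_s\le C_s(\|Y\|_{s+n-1}+|L|_s\|Y\|_{n-1})$ yields
\eqref{eq: tame}.
\end{proof}

\section{Smooth conformal embeddability}\label{sec: main}

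I will use the Nash--Moser theorem in the form proved by Saint
Raymond~\cite{SR}. Write $\|\cdot\|_{s,U}$ for the norm of $H^s(U)$, where
$U=U_1$. Let $w_0\in H^\infty(\bbR^n)$, let $\sigma>0$, and let $d$ be a
positive integer. Let $\Phi$ be a twice differentiable map into
$H^\infty(U)$, defined for those $w\in H^\infty(\bbR^n)$ with
$\|w-w_0\|_{3d}<\sigma$. Suppose that, for all such $w$, the derivative
$\Phi'(w)$ has a right inverse $\psi(w):H^\infty(U)\to H^\infty(\bbR^n)$,
and that, for all $s\ge d$,
\begin{equation}\label{eq: NM}
\begin{aligned}
\|\Phi(w)\|_{s,U}&\le C_s(1+\|w\|_{s+d}),\\
\|\Phi'(w)v\|_{2d,U}&\le C\|v\|_{3d},\\
\|\Phi''(w)(v,v')\|_{2d,U}&\le C\|v\|_{3d}\|v'\|_{3d},\\
\|\psi(w)H\|_s&\le C_s\bigl(\|H\|_{s+d,U}+\|w\|_{s+d}\|H\|_{2d,U}\bigr).
\end{aligned}
\end{equation}
The theorem asserts that $\Phi$ has a zero in its domain, provided that
$\|\Phi(w_0)\|_{2d,U}$ is sufficiently small. The smallness required depends
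only on $d$, $\sigma$, finitely many of the constants in \eqref{eq: NM}, and
one Sobolev norm of $w_0$.

\begin{theorem}\label{thm: main}
Let $(n,N)=(3,5)$ or $(4,9)$. Let $(M^n,g)$ and $(\hat M^N,\hat g)$ be smooth
pseudo-Riemannian manifolds of compatible signatures. Then every point of
$M$ has a neighborhood with a smooth conformal embedding into~$\hat M$.

In particular, every smooth Riemannian $3$-manifold is locally conformally
embeddable in $\bbR^5$, and every smooth Riemannian $4$-manifold in $\bbR^9$.
No target of lower dimension has this property.
\end{theorem}

\begin{proof}
Choose coordinates as in \S\ref{ssec: rescaling}. Theorem~\ref{thm: regular}
gives a regular solution of \eqref{eq: Gauss}. Let $w_0$ be the corresponding
polynomial solution of $\Phi_0(w_0)=0$, multiplied by a compactly supported
cutoff that equals $1$ near $\overline{U_2}$. By regularity, the operator
$L_0=Q\cD$ satisfies the hypothesis of Theorem~\ref{thm: linear}. Let $k$ and
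$\eta$ be as in that theorem.

Fix $\vartheta\in C_c^\infty(U_2)$ equal to $1$ on $U_1$. Replace the operator
$L$ of \eqref{eq: reduced} by $L_0+\vartheta(L-L_0)$, which does not change it
on $U_1$. Its coefficients are smooth functions of $(r,y,w,\p w,\p^2w)$, and
they equal those of $L_0$ at $(r,w)=(0,w_0)$. Fix an integer $d\ge k+n+10$.
By the Sobolev inequality, there are $r_0,\sigma>0$ such that, whenever
\begin{equation}\label{eq: nbhd}
0\le r\le r_0\qquad\text{and}\qquad\|w-w_0\|_{3d}<\sigma,
\end{equation}
the constructions of \S\ref{sec: gauss} are defined on $\overline{U_2}$, the
matrix $I$ is uniformly bounded, $1+r^2\lambda>0$, and $|L-L_0|_k<\eta$.

I claim that the maps $w\mapsto\Phi_r(w)|_U$ satisfy \eqref{eq: NM}, with
constants that are uniform over \eqref{eq: nbhd}. The first three estimates
are the usual Moser estimates for products and compositions, since
$\Phi_r(w)$ is a smooth function of $(r,y,w,\p w)$.

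For the fourth, extend $H$ to $\bbR^n$ by a fixed linear extension operator
that is bounded on all the Sobolev spaces. Following \eqref{eq: reduced} and
\eqref{eq: recover}, put
$$
u=\vartheta\,Q\bigl(H-EI(0,\pi H)\bigr),\quad X=R_Lu,\quad
\psi(w)H=\vartheta\,I\bigl(X,\pi(H-\cD X)\bigr).
$$
Then $\Phi_r'(w)\psi(w)H=H$ on $U$. The Moser and Sobolev inequalities give
\begin{align*}
|L|_{s+2}&\le C_s(1+\|w\|_{s+n+4}),\\
\|u\|_s&\le C_s\bigl(\|H\|_s+\|w\|_{s+n+4}\|H\|\bigr),\\
\|\psi(w)H\|_s&\le C_s\bigl(\|X\|_{s+1}+\|H\|_s
                +\|w\|_{s+n+4}(\|X\|_1+\|H\|)\bigr).
\end{align*}
Together with \eqref{eq: tame}, these yield
$$
\|\psi(w)H\|_s\le C_s\bigl(\|H\|_{s+1,U}+\|w\|_{s+n+5}\|H\|_{1,U}\bigr)
$$
for all integers $s\ge0$. This implies the last estimate in \eqref{eq: NM}
and proves the claim.

Since $\Phi_0(w_0)=0$ on $U$, one has $\|\Phi_r(w_0)\|_{2d,U}=O(r)$. For small
$r>0$, the Nash--Moser theorem therefore gives a smooth $w=(a,b,\lambda)$ that
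satisfies \eqref{eq: nbhd} and $\Phi_r(w)=0$ on $U_1$. The map $f$ of
\eqref{eq: ansatz} is then smooth on $U_r$, where
$$
f^*\hat g=\bigl(1+r^2\lambda(x/r)\bigr)\,g.
$$
The factor is positive, so $f$ is a conformal immersion. It is an embedding
on a smaller neighborhood of the origin.

Finally, fix a target of dimension $N'<N$. The $j$-jet of
$e^{-2\varphi}f^*\hat g$ at $0\in\bbR^n$ is a smooth function of the
$(j{+}1)$-jet of $f$ and the $j$-jet of $\varphi$. Since
$N'+1<\frac12n(n{+}1)$, one has, for large $j$,
$$
N'\binom{n+j+1}{n}+\binom{n+j}{n}<\frac{n(n+1)}2\binom{n+j}{n}.
$$
The $j$-jets of metrics that arise in this way thus form a null set. A
metric whose $j$-jet lies outside that set has no smooth conformal immersion
into the target on any neighborhood of the origin.
\end{proof}

\begin{remark}[Isometric embeddings in the light cone]
If $f$ takes values in the Euclidean space $\bbR^N$ and
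$df\cdot df=e^{2\varphi}g$, then
$$
e^{-\varphi}\Bigl(f,\ \tfrac12(1-|f|^2),\ \tfrac12(1+|f|^2)\Bigr)
$$
takes values in the light cone of $\bbR^{N+1,1}$ and induces $g$ itself.
Every smooth Riemannian $3$-manifold therefore has smooth local
\emph{isometric} embeddings in the $6$-dimensional light cone of
$\bbR^{6,1}$.
\end{remark}

\end{document}
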